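\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbb{B}}

\title{A short proof of the linear lower bound for splitting systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(n,t)$-splitting system is a family of subsets of an $n$-set such that
every $t$-subset has exactly half of its elements in some member of the
family. Chung, Matsumoto and Mazumdar recently proved that such a family has
at least $Ct$ members when $t$ is large and $t\le n/2$, where $C>0$ is a small
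absolute constant. We give a self-contained proof, half a page long, that it
has at least $t/2+1$ members for every even $t$ with $2\le t\le n/2$. The
proof uses no primes, no probability and no estimates.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Splitting systems come from work of Stinson \cite{Stinson}, who used them to
generalize an algorithm of Coppersmith for discrete logarithms of low Hamming
weight.

\begin{definition}[splitting system]
Let $t\le n$ be positive integers with $t$ even, and let $X$ be an $n$-set. A
set $B\subseteq X$ \emph{splits} $Y\in\binom{X}{t}$ if $|Y\cap B|=t/2$. Given
a family $\B=\{B_1,\dots,B_m\}$ of subsets of $X$, called \emph{blocks}, the
pair $(X,\B)$ is an \emph{$(n,t)$-splitting system} if each
$Y\in\binom{X}{t}$ is split by at least one block.
\end{definition}

The blocks may have any sizes, and the question is how small their number $m$
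can be.

For even $n$, Coppersmith's construction has $m=n/2$ blocks (see
\cite[Lemma~2.1]{Stinson}). Probabilistic arguments give
$m\lesssim t^{3/2}\log n$ \cite{DSW,Stinson}, which is smaller when $n$ is
large compared with $t$.

In the other direction, $m\gtrsim\log n$ for fixed $t$ \cite{DSLRW,LLR}, and
counting the sets split by one block gives $m\gtrsim\sqrt t$ for $t\le n/2$.
Chung, Matsumoto and Mazumdar \cite{CMM}, motivated in part by 1-bit
compressed sensing and threshold group testing, raised the latter bound to
$m\ge Ct$ for $t_0\le t\le n/2$. Here $t_0$ is a large constant and
$C\approx 2\cdot 10^{-9}$. They also pointed out a shorter route through
linear codes, which works only when $t/2$ is odd. This note proves their
theorem, with $C=1/2$ and $t_0=2$, by one short argument that covers both
parities.

\subsection{Connections to Galvin's problem and hyperplane covers}
\label{sec:connections}

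The case in which $n=2t$ and every block has size $t$ is known as Galvin's
problem. For odd $t/2$, Frankl and R\"odl \cite{FR} proved a linear lower
bound, and Enomoto, Frankl, Ito and Nomura \cite{EFIN} proved the sharp bound
$m\ge t$. Heged\H{u}s \cite{Hegedus} introduced an approach through
polynomials over $\F_p$, which Alon, Kumar and Volk \cite{AKV} extended to
obtain $m\gtrsim t$ regardless of parity. Hrube\v{s}, Natarajan Ramamoorthy,
Rao and Yehudayoff \cite{HRRY} then reached $m\ge t-o(t)$. In this special
case the bounds of \cite{EFIN,HRRY} are better than ours by a factor of about
two.

The method of this note comes from a different line of work, on covering the
vertices of the Boolean cube by hyperplanes. Linial and Radhakrishnan
\cite{LR} showed that in a minimal cover by $m$ hyperplanes, no equation has
more than $2m$ nonzero coefficients. This fact yields a linear lower bound for
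skew covers, as observed by Sauermann and Xu \cite{SX1} and by Ivanisvili,
Klein and Vershynin \cite{IKV}, and the argument was developed further in
\cite{SX2}. A splitting system is a cover of just one layer of the cube, the
vectors of weight $t$, by the hyperplanes $\sum_{u\in B_i}z_u=t/2$. We adapt
the argument of Linial and Radhakrishnan to this layer.

\section{Main result}
\label{sec:main}

\begin{theorem}
\label{thm:main}
Let $t$ be even with $2\le t\le n/2$. If $(X,\B)$ is an $(n,t)$-splitting
system with $m$ blocks, then
\[
  m\ \ge\ \frac t2+1 .
\]
\end{theorem}

This contains \cite[Theorem~2.1]{CMM}. We first describe the idea and its
relation to earlier proofs. The complete proof is in Section~\ref{sec:proof}.

\subsection{Overview of the proof of Theorem \ref{thm:main}}

In a minimal system, some $t$-set $Y$ is split by a single block $B$. Match
the $t/2$ elements of $Y\setminus B$ with $t/2$ elements of $B\setminus Y$,
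after complementing $B$ if necessary. Exchanging any collection of matched
pairs produces another $t$-set, and these sets form a cube of dimension $t/2$.
Every exchange increases the intersection with $B$, so $Y$ is the only vertex
of this cube that $B$ splits. The other $m-1$ blocks must therefore cover all
vertices except $Y$. By a theorem of Alon and F\"uredi, this takes at least
$t/2$ blocks.

\subsection{Comparison to Chung et al.\ \cite{CMM} and Linial and
Radhakrishnan \cite{LR}}

Like the proofs in \cite{AKV,CMM,Hegedus}, ours multiplies affine functions
attached to the blocks and bounds the degree of the product from below. Those
proofs use all $m$ factors. The product then vanishes on the whole layer, so a
point where it is nonzero has to be found on another layer, and the two layers
are related modulo a prime $p$ by a lemma of Heged\H{u}s. Most of the work in
\cite{CMM} goes into choosing $p$ and this point, by two probabilistic
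arguments that rest on prime-counting bounds and hypergeometric estimates. We
leave one factor out. Minimality then supplies a nonvanishing point on the
layer itself, and none of these tools is needed.

The idea of starting from a point on exactly one hyperplane, and moving only
in directions that leave this hyperplane on the same side, is due to Linial
and Radhakrishnan \cite{LR}. Their moves change single coordinates, so they do
not stay in a layer. What we add is that exchanges of matched pairs can serve
as the moves, and that the splitting condition itself provides $t/2$ disjoint
pairs, whatever the size of the block. We are not aware of an earlier use of
this argument for splitting systems or for Galvin's problem.

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{Preliminaries}

We write $1_B$ for the indicator function of a set $B$. The only tool is the
following classical lemma, whose standard proof is included in
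Section~\ref{sec:lemma}.

\begin{lemma}[Alon and F\"uredi \cite{AF}]
\label{lem:AF}
Let $k\ge1$. If $f\in\R[x_1,\dots,x_k]$ satisfies $f(0)\ne0$ and vanishes at
every other point of $\{0,1\}^k$, then $\deg f\ge k$.
\end{lemma}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $k=t/2$. By discarding blocks, we may assume that $\B=\{B_1,\dots,B_m\}$
is a minimal splitting system. Then some $Y\in\binom Xt$ is split by $B_m$ and
by no other block. One of $B_m$ and $X\setminus B_m$ contains at least $k$ of
the $n-t\ge 2k$ elements outside $Y$. These two sets split the same $t$-sets,
so we may assume that $|B_m\setminus Y|\ge k$.

Write $Y\setminus B_m=\{u_1,\dots,u_k\}$, and choose distinct
$v_1,\dots,v_k\in B_m\setminus Y$. For $x\in\{0,1\}^k$, let $Y_x$ be the
$t$-set obtained from $Y$ by replacing $u_j$ with $v_j$ for each $j$ with
$x_j=1$. Then $|Y_x\cap B_i|-k=f_i(x)$, where
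\[
  f_i(x)=|Y\cap B_i|-k+\sum_{j=1}^{k}\bigl(1_{B_i}(v_j)-1_{B_i}(u_j)\bigr)x_j
\]
is a polynomial of degree at most one. Thus $B_i$ splits $Y_x$ if and only if
$f_i(x)=0$.

Let $f=\prod_{i=1}^{m-1}f_i$. None of $B_1,\dots,B_{m-1}$ splits $Y_0=Y$, so
$f(0)\neq0$. For every nonzero $x\in\{0,1\}^k$ we have
$f_m(x)=x_1+\dots+x_k>0$, so $Y_x$ must be split by one of
$B_1,\dots,B_{m-1}$, and $f(x)=0$. Lemma~\ref{lem:AF} gives
$m-1\ge\deg f\ge k$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:AF}}
\label{sec:lemma}

\begin{proof}
By hypothesis,
\[
  \sum_{x\in\{0,1\}^k}(-1)^{x_1+\dots+x_k}f(x)=f(0)\ne0 .
\]
A monomial that omits some variable $x_j$ contributes zero to this sum, since
its terms with $x_j=0$ cancel those with $x_j=1$. Hence some monomial of $f$
involves all $k$ variables.
\end{proof}

\section{Conclusion}

Every $(n,t)$-splitting system with $t\le n/2$ has more than $t/2$ blocks.
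Together with Coppersmith's construction, this places the minimum size for
$n=2t$ between $t/2+1$ and $t$. The same proof also treats the values of $t$
outside the range considered in \cite{CMM}.

\begin{remark}
For even $t$ with $n/2<t<n$, the minimum size $m$ of an $(n,t)$-splitting
system satisfies
\[
  \Bigl\lceil\frac{n-t}{2}\Bigr\rceil+1\ \le\ m\ \le\ n-t+1 .
\]
For the lower bound, put $r=\lceil (n-t)/2\rceil\le t/2$. In the proof above
we can arrange $|B_m\setminus Y|\ge r$, and then use $r$ pairs $(u_j,v_j)$ in
place of $t/2$. For the upper bound, take a chain of blocks of sizes
$t/2,\,t/2+1,\,\dots,\,t/2+n-t$. Along the chain, the size of the intersection
with a given $t$-set starts at or below $t/2$, ends at or above $t/2$, and
grows by at most one at each step, so it takes the value $t/2$.
\end{remark}

For $t\le n/2$, our argument looks at only $3t/2$ elements of $X$ once $Y$ is
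chosen, and so it gains nothing as $n$ grows. When $n$ is much larger than
$t$, the gap to the upper bound $m\lesssim t^{3/2}\log n$, highlighted in
\cite{CMM}, remains open.

\end{document}
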